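\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,mathpartir,url}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\pot}[1]{\langle #1\rangle}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\Eff}{\mathcal{E}}
\newcommand{\obs}{\mathbin{\triangleright}}
\newcommand{\bind}{\mathbin{\gg\!\!=}}
\newcommand{\WP}{\mathsf{wp}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\run}{\mathsf{run}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\clo}{\mathsf{clo}}
\newcommand{\frm}{\mathsf{frm}}
\newcommand{\spec}{\mathsf{spec}}
\newcommand{\isl}{\mathsf{isl}\,}
\newcommand{\outl}{\mathsf{outl}\,}
\newcommand{\outr}{\mathsf{outr}\,}
\newcommand{\CPO}{\omega\mathbf{CPO}}
\newcommand{\QBS}{\omega\mathbf{QBS}}
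\newcommand{\letin}[3]{\kw{let}\ #1=#2\ \kw{in}\ #3}
\newcommand{\match}{\kw{match}\ V\ \kw{as}\ (x,y)\ \kw{in}\ M}
\newcommand{\caseof}{\kw{case}\ V\ \kw{of}\ (x.M\mid y.N)}

\title{A Complete Dependent Effect System with Dependent Sequencing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Dependent effect systems bound the effects of a program by grades that mention its inputs. Kura, Gaboardi, Sekiyama, and Unno proved such a system sound in the models built from graded monad liftings. Their $\kw{let}$ rule forbids the grade of the continuation to depend on the bound value, and they ask for a better one. We give a system with unrestricted dependent sequencing that is sound in their models, and we prove the converse of soundness: a judgement that is valid in all models is derivable. This holds at all higher-order types and with recursion, relative to first-order logic with least fixed points. No assertion quantifies over program functions. For judgements without higher-order assumptions a single model suffices, which yields complete systems for cost, temporal safety, failure probabilities, and expectations, including continuous sampling. We also show that neither this last restriction nor the fixed points can be dropped in general.
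\end{abstract}

\section{Introduction}

An effect system based on graded monads~\cite{Katsumata} gives each computation a grade that bounds what it may do: how much it costs, which events it emits, or how likely it is to miss its postcondition. Useful bounds usually depend on the input. Kura, Gaboardi, Sekiyama, and Unno~\cite{KGSU} developed a semantics for such \emph{dependent effects} in a higher-order language with refinement types. Their main theorem says that their type system is sound in every model obtained from a strong graded monad lifting. Formulas and grades in their system mention only first-order data, with a view to passing side conditions to a solver.

Two questions remain. First, in $\letin{x}{M}{N}$ the grade of $N$ may not mention $x$. The authors of~\cite{KGSU} show that this loses precision and leave a better rule as future work. Second, soundness does not tell us which true bounds can be derived. A better $\kw{let}$ rule would not by itself settle this, since precision may also be lost at function types.

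We answer both questions while keeping assertions first order. Our types record a \emph{potential} before a computation and another after it, and the second may depend on the result. Types may also quantify over \emph{ghost variables} of first-order sorts. The results are as follows.
\begin{itemize}
\item The system has a fully dependent $\kw{let}$ rule and is sound (Theorem~\ref{thm:sound}). Its models include those of~\cite{KGSU}, for any grading monoid and any complete Heyting algebra of truth values (Lemmas~\ref{lem:lift} and~\ref{lem:translate}).
\item The system is complete at all types, with recursion, for arbitrary monotone specifications of the primitive effects (Theorem~\ref{thm:complete}). In particular, a recursion-free judgement of~\cite{KGSU} holds in all of their models \emph{if and only if} its translation is derivable (Theorem~\ref{thm:converse}). In the discrete cost and probability settings, first-order arithmetic suffices as the assertion language for all of their Boolean-valued types (Proposition~\ref{prop:cont}).
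\item For each of the four monadic semantics studied in~\cite{KGSU}, every true bound on a program with ground input and output is derivable, however the program uses higher-order functions internally (Corollary~\ref{cor:inst}). On some programs this improves the best failure probability derivable in~\cite{KGSU} from $1/2$ to the exact value $2^{-n}$ (Proposition~\ref{prop:gap}).
\item One might hope for completeness at all types with respect to a single instance, or always relative to arithmetic. Both are impossible for a system that is sound in all models (Proposition~\ref{prop:limits}).
\end{itemize}

\paragraph{Related work}
Result-dependent potentials are familiar from amortized analysis~\cite{HofmannJost}, weakest pre-expectations~\cite{McIverMorgan}, Dijkstra monads~\cite{Maillard}, and error credits~\cite{Eris}. Observing computations through monad algebras follows~\cite{AguirreKatsumata}, and our encoding of grades is a form of graded $\top\top$-lifting~\cite{Katsumata}. Casey, Katsumata, and Gaboardi~\cite{Casey} recently gave each leaf of an effect tree its own remaining grade in order to prove operational soundness. Kura and Unno~\cite{KuraUnno} verify probabilistic programs with refinement types after a CPS translation.

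The closest results on relative completeness in the sense of Cook~\cite{Cook} are those of Unno, Terauchi, and Kobayashi~\cite{UTK} for safety and of Unno, Satake, and Terauchi~\cite{UST} for nondeterministic programs. We take from them the idea of naming functions by first-order codes. Completeness is also known for the cost of PCF terms~\cite{DalLagoGaboardi} and for first-order probabilistic programs~\cite{Batz}, and it has been announced for higher-order probabilistic separation logics~\cite{Liu}. Our proof uses defunctionalization~\cite{Reynolds}, much as it is used for higher-order Horn clauses and their monotone semantics~\cite{Burn,Pham}. Replacing an assumed function by a most general inhabitant of its type appears in~\cite{SatoAsada}. To our knowledge, what is new is a completeness theorem that is generic in the effect and holds at all types with first-order assertions and purely structural subtyping.

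\section{Informal Overview}

\subsection{Dependent Sequencing}

Consider $\letin{x}{\kw{Bern}(0.2)}{f\,x}$, an example from~\cite{KGSU}. The call $f\,x$ returns a negative integer with probability at most $F(x)$, where $F(\kw{true})=0.4$ and $F(\kw{false})=0$. The whole program does so with probability at most $0.08$. A graded type for $\kw{Bern}(0.2)$ cannot express the weighted sum that gives this bound.

We write $M:\pot{E}\,\exists j.\,\tau\pot{F}$ to mean the following. If a continuation needs potential at most $F(j)$ on every value of type $\tau(j)$, then $M$ followed by that continuation needs at most $E$. In the example, potentials are failure probabilities. Let $Q=\exists j.\,\kw{int}(j)\pot{0\text{ if }j\ge0\text{, else }1}$, where $\kw{int}(j)$ is a singleton type. Then
\[
f:\forall i.\,\kw{bool}(i)\to\pot{F(i)}\,Q,\qquad
\kw{Bern}(0.2):\pot{0.08}\,\exists i.\,\kw{bool}(i)\pot{F(i)} .
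\]
The $\kw{let}$ rule matches the two occurrences of $F(i)$ and concludes $\pot{0.08}\,Q$.

An ordinary grade $e$ says that potential $e\cdot g$ before the computation suffices to leave $g$ after it, for every $g$. Thus graded types are definable by quantifying over the ghost variable $g$.

\subsection{Our Idea: Codes for Programs and Specifications}

Assertions cannot mention functions, so we name functions and continuations by finite trees. A term $\ap(k,a,\kappa)$ gives the potential needed to apply the function named $k$ to the value named $a$ with the continuation named $\kappa$. Each code $k$ then has a \emph{characteristic type} $S(k)$, and each program can be typed by its own code.

This does not yet handle an open term, whose function variables are known only through their types. We therefore give codes to \emph{types} as well. The code of a function type behaves as the worst function of that type. Subtyping can convert between a type and the characteristic type of its code. The derivability of a judgement thereby reduces to one first-order inequality, which we verify in a model where such worst functions exist.

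\section{A Dependent Effect System with Potentials}\label{sec:system}

\subsection{Programs and Assertions}

Programs are those of~\cite{KGSU}, in fine-grain call-by-value~\cite{Levy}:
\begin{align*}
A,B&::=b\mid A\times B\mid A+B\mid A\to TB\\
V,W&::=x\mid()\mid(V,W)\mid\kw{inl}\,V\mid\kw{inr}\,V\mid\kw{op}(V)\mid\lambda x.M\mid\kw{rec}\,f\,x.M\\
M,N&::=\kw{return}\,V\mid\letin{x}{M}{N}\mid V\,W\mid\kw{gef}(V)\\
&\qquad\mid\match\mid\caseof
\end{align*}
A type is \emph{ground} if it has no arrow. Pure operations $\kw{op}$ and generic effects $\kw{gef}$ have ground input and output types. We treat $\lambda x.M$ like $\kw{rec}\,f\,x.M$, with every mention of $f$ deleted.

\begin{definition}
We fix the following parameters.
\begin{itemize}
\item A nonempty set $|b|$ for each base type, with $|\kw{unit}|=\{()\}$. This determines a set $|A|$ for each ground type $A$.
\item A function $|A|\to|B|$ for each operation from $A$ to $B$.
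\item A complete lattice $\G$ of \emph{potentials}, whose top $\top$ means ``no guarantee''.
\item A \emph{transformer} $\WP_{\kw{gef}}:|A|\times\G^{|B|}\to\G$, monotone in its second argument, for each generic effect from $A$ to $B$.
\end{itemize}
\end{definition}

The \emph{sorts} of the assertion language are the base types and $\G$, and later also truth values and grades. They are closed under products, sums, and finite systems of algebraic data types. There are no function sorts. Each sort has a named default element, so a sum has total selectors $\mathsf{outl}$ and $\mathsf{outr}$ besides its test $\mathsf{isl}$.

\emph{Terms} $t,E,F$ and \emph{formulas} $\phi,\chi$ are those of first-order logic with definite descriptions, over the given operations and the order of $\G$. In particular, the meet $\bigwedge_{i:\chi}E$ over all $i$ satisfying $\chi$ is a term. We also allow terms $\WP_{\kw{gef}}(t,\lambda j.F)$, and least solutions of finite monotone systems of equations for $\G$-valued functions.

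A \emph{ghost context} $\Theta$ is a list of sorted variables and formulas. We write $\Theta\vDash\phi$ if every valuation $\theta$ satisfying $\Theta$ satisfies $\phi$. As in~\cite{KGSU}, such side conditions are left to an oracle. One letter may stand for a tuple of ghost variables.

\subsection{Types and Typing Rules}

\begin{definition}
\emph{Value types} $\sigma,\tau$, \emph{posts} $Q$, and \emph{computation types} $\rho$ are
\begin{gather*}
\sigma,\tau::=b(t)\mid\sigma\times\tau\mid\sigma+_\phi\tau\mid\forall i.\,\sigma\to\pot{E}\,Q,\\
Q::=\exists j.\,\tau\pot{F},\qquad\rho::=\pot{E}\,Q,
\end{gather*}
where $E$ and $F$ have sort $\G$. We use $\nu$ for function types.
\end{definition}

A value of type $\sigma+_\phi\tau$ is a left injection exactly when $\phi$ holds. Singleton types extend to ground types by $(A\times B)(t)=A(\pi_1t)\times B(\pi_2t)$ and $(A+B)(t)=A(\outl t)+_{\isl t}B(\outr t)$. Pre- and postconditions need no syntax of their own: one sets the potential to $\top$ where they fail.

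Judgements have the form $\Theta;\Gamma\vdash V:\sigma$ or $\Theta;\Gamma\vdash M:\rho$, where $\Gamma$ assigns value types to program variables. We only consider judgements that erase to a simple typing. The rules are in Fig.~\ref{fig:rules}.

\begin{figure}[tb]
\small
\begin{mathpar}
\inferrule{x:\sigma\in\Gamma}{\vdash x:\sigma}
\and\inferrule{ }{\vdash():\kw{unit}(())}
\and\inferrule{\vdash V:A(t)}{\vdash\kw{op}(V):B(\kw{op}(t))}
\and\inferrule{\vdash V:\sigma\\\vdash W:\tau}{\vdash(V,W):\sigma\times\tau}
\and\inferrule{\vDash\phi\\\vdash V:\sigma}{\vdash\kw{inl}\,V:\sigma+_\phi\tau}
\and\inferrule{\vDash\neg\phi\\\vdash V:\tau}{\vdash\kw{inr}\,V:\sigma+_\phi\tau}
\and\inferrule{i;\ f:(\forall i.\,\sigma\to\rho),\,x:\sigma\vdash M:\rho}{\vdash\kw{rec}\,f\,x.M:\forall i.\,\sigma\to\rho}
\and\inferrule{\vdash V:\tau[t/j]}{\vdash\kw{return}\,V:\pot{F[t/j]}\,\exists j.\,\tau\pot{F}}
\and\inferrule{\vdash M:\pot{E}\,\exists j.\,\tau\pot{F}\\j;\ x:\tau\vdash N:\pot{F}\,Q}{\vdash\letin{x}{M}{N}:\pot{E}\,Q}
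\and\inferrule{\vdash V:\forall i.\,\sigma\to\rho\\\vdash W:\sigma[t/i]}{\vdash V\,W:\rho[t/i]}
\and\inferrule{\vdash V:A(t)}{\vdash\kw{gef}(V):\pot{\WP_{\kw{gef}}(t,\lambda j.F)}\,\exists j.\,B(j)\pot{F}}
\and\inferrule{\vdash V:\sigma\times\tau\\x:\sigma,y:\tau\vdash M:\rho}{\vdash\match:\rho}
\and\inferrule{\vdash V:\sigma+_\phi\tau\\\phi;\ x:\sigma\vdash M:\rho\\\neg\phi;\ y:\tau\vdash N:\rho}{\vdash\caseof:\rho}
\and\inferrule{\vdash V:\sigma\\\vdash\sigma<:\tau}{\vdash V:\tau}
\and\inferrule{\vdash M:\pot{E}\,Q\\\vDash E\le E'\\\vdash Q<:Q'}{\vdash M:\pot{E'}\,Q'}
\\
\inferrule{\vDash t=t'}{\vdash b(t)<:b(t')}
\and\inferrule{\vdash\sigma<:\sigma'\\\vdash\tau<:\tau'}{\vdash\sigma\times\tau<:\sigma'\times\tau'}
\and\inferrule{\vDash\phi\Leftrightarrow\phi'\\\phi\vdash\sigma<:\sigma'\\\neg\phi\vdash\tau<:\tau'}{\vdash\sigma+_\phi\tau<:\sigma'+_{\phi'}\tau'}
\and\inferrule{i',i,\chi\vdash\sigma'<:\sigma\\i',i,\chi\vdash Q<:Q'\\i'\vDash\textstyle\bigwedge_{i:\chi}E\le E'}{\vdash(\forall i.\,\sigma\to\pot{E}\,Q)<:(\forall i'.\,\sigma'\to\pot{E'}\,Q')}
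\and\inferrule{j,j',\chi\vdash\tau<:\tau'\\j\vDash\textstyle\bigwedge_{j':\chi}F'\le F}{\vdash\exists j.\,\tau\pot{F}<:\exists j'.\,\tau'\pot{F'}}
\end{mathpar}
\caption{Typing and subtyping. The ambient contexts $\Theta;\Gamma$ are omitted, and a premise shows only what it adds to them. Added ghost variables are fresh.}
\label{fig:rules}
\end{figure}

In the last two subtyping rules, $\chi$ is any formula. It selects the instances of one type that are used to establish a given instance of the other. Weakening is admissible. Two types or posts that differ only in terms equal under $\Theta$ are subtypes of each other: take for $\chi$ the equality of the bound variables. We use both facts without comment.

\section{Semantics and Soundness}\label{sec:semantics}

\subsection{Models}

Let $\mathcal{C}$ be a bicartesian closed category with a strong monad $T$ and an interpretation of the simply typed language. Write $|X|=\mathcal{C}(1,X)$. We assume that $|-|$ preserves binary coproducts, as in~\cite{KGSU}, and that base types and operations have the meaning fixed above on points.

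An \emph{observer} is a $T$-algebra $\alpha:TO\to O$ with a function $\nm{-}:|O|\to\G$. A \emph{test} on $X$ is an observer with a morphism $h:X\to O$. For $m:Z\to TX$, put $m\obs h=\alpha\circ Th\circ m$. The algebra laws give
\begin{equation}\label{eq:laws}
(\eta\circ v)\obs h=h(v),\qquad(m\bind k)\obs h=m\obs(k\obs h).
\end{equation}

\begin{definition}\label{def:model}
A \emph{model} consists of such $\mathcal{C}$ and $T$ with a class of observers, such that for all points $a$ and tests $h$,
\begin{equation}\label{eq:gef}
\nm{\sem{\kw{gef}}(a)\obs h}\le\WP_{\kw{gef}}(a,\lambda v.\nm{h(v)}).
\end{equation}
It is \emph{exact} if it has a single observer and~\eqref{eq:gef} is an equality. For programs with recursion, the model must also interpret $\kw{rec}$ so that the following holds.
\begin{description}
\item[(R)] The point $\sem{\kw{rec}\,f\,x.M}(\gamma)$ is a fixed point of $\Psi=\sem{\lambda x.M}(\gamma,-)$. It lies in every $\Psi$-invariant intersection of sets of the form $\{f\mid\nm{f(v)\obs h}\le g\}$.
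\end{description}
\end{definition}

At a valuation $\theta$, value and computation types denote sets of points, and posts denote sets of tests. We put $\sem{b(t)}\theta=\{t(\theta)\}$ and interpret products componentwise. The set $\sem{\sigma+_\phi\tau}\theta$ is $\kw{inl}(\sem\sigma\theta)$ if $\phi$ holds and $\kw{inr}(\sem\tau\theta)$ otherwise. Finally,
\begin{align*}
\sem{\forall i.\,\sigma\to\rho}\theta&=\{f\mid f(v)\in\sem\rho(\theta,i)\text{ for all }i\text{ and }v\in\sem\sigma(\theta,i)\},\\
\sem{\exists j.\,\tau\pot{F}}\theta&=\{h\mid\nm{h(v)}\le F(\theta,j)\text{ for all }j\text{ and }v\in\sem\tau(\theta,j)\},\\
\sem{\pot{E}\,Q}\theta&=\{m\mid\nm{m\obs h}\le E(\theta)\text{ for all }h\in\sem{Q}\theta\}.
\end{align*}
The judgement $\Theta;\Gamma\vdash M:\rho$ is \emph{valid} if $\sem{M}(\gamma)\in\sem\rho\theta$ for all $\theta$ satisfying $\Theta$ and all $\gamma\in\sem\Gamma\theta$. Validity for values is defined likewise.

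\begin{theorem}[soundness]\label{thm:sound}
A derivable judgement is valid in every model.
\end{theorem}
\begin{proof}
By induction on derivations; see Appendix~\ref{app:semantics}.\qed
\end{proof}

\subsection{Graded Monad Liftings as Models}\label{sec:graded}

We recall the setting of~\cite{KGSU}. Fix a complete Heyting algebra $\Omega$ and a preordered monoid $\Mon$. A \emph{strong graded lifting} sends $e\in\Mon$ and a predicate $P:|X|\to\Omega$ to a predicate $\ddot T_eP:|TX|\to\Omega$. In terms of points, its laws are:
\begin{description}
\item[(L1)] $\ddot T_eP$ is monotone in $e$.
\item[(L2)] $P(v)\le\ddot T_1P(\eta\circ v)$.
\item[(L3)] If $k:X\to TY$ and $w\wedge P(v)\le\ddot T_{e'}P'(k(v))$ for all $v$, then $w\wedge\ddot T_eP(m)\le\ddot T_{ee'}P'(m\bind k)$ for all $m$.
\end{description}
Law (L3) combines functoriality, multiplication, and strength. Conversely, these are its instances $k=\eta\circ f$, $k=\mathrm{id}$, and $k=\eta\circ\langle u,-\rangle$ for a point $u$.

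\emph{Graded types} are given by
\[
\dot A,\dot B::=\{x:b\mid\phi\}\mid(x:\dot A)\times\dot B\mid\dot A+\dot B\mid(x:\dot A)\to T_\Eff\dot B .
\]
Here $\phi$ is $\Omega$-valued and $\Eff$ is $\Mon$-valued. Both depend on a value $v$ only through its \emph{skeleton} $v^\circ$, the ground value obtained by replacing its function components by $()$. We add their symbols to the assertion language. A graded type denotes a predicate $P_{\dot A}$. It is $\phi$ at base types, a meet at pairs, a case distinction at sums, and
\[
P_{(x:\dot A)\to T_\Eff\dot B}(f)=\textstyle\bigwedge_v\bigl(P_{\dot A}(v)\Rightarrow\ddot T_\Eff P_{\dot B}(f(v))\bigr)\qquad\text{with }x:=v^\circ .
\]
A graded judgement $x_1:\dot A_1,\dots,x_n:\dot A_n\vdash M:T_\Eff\dot B$ \emph{holds} if $\bigwedge_lP_{\dot A_l}(\gamma_l)\le\ddot T_\Eff P_{\dot B}(\sem{M}\gamma)$ for all $\gamma$. In~\cite{KGSU} each predicate is also met with that of its context. This gives the same notion, since $w\wedge\ddot T_eP=w\wedge\ddot T_e(w\wedge P)$ by (L2) and (L3).

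Generic effects come with \emph{signatures}, each a graded judgement $x:\dot A\vdash\kw{gef}(x):T_\Eff\dot B$. Operations have similar signatures, which we assume true of the fixed functions. A \emph{graded model} is a pair $(\mathcal{C},T)$ with a strong graded lifting in which the signatures hold. The soundness theorem of~\cite[Sect.~5.3]{KGSU} states that a recursion-free judgement derivable in their system holds in every graded model.

For recursion, call a graded model \emph{admissible} if it is $\CPO$-enriched as in~\cite[App.~C.2]{KGSU} and each set $\{m\mid w\le\ddot T_eP_{\dot A}(m)\}$ contains $\bot$ and is closed under suprema of $\omega$-chains.

\begin{definition}
A \emph{grading} of $\G$ is an action $(w,e)\cdot g$ of the monoid $(\Omega,\wedge)\times\Mon$ that is monotone in $e$ and $g$ and satisfies $(\bigvee_nw_n,e)\cdot g=\bigwedge_n(w_n,e)\cdot g$ for all families $(w_n)$. Given observers, it \emph{induces} predicates $\ddot T_eP$: we have $w\le\ddot T_eP(m)$ if and only if, for all $g\in\G$ and all tests $h$,
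\begin{equation}\label{eq:induced}
\bigl(\forall v.\ \nm{h(v)}\le(P(v),1)\cdot g\bigr)\ \Longrightarrow\ \nm{m\obs h}\le(w,e)\cdot g .
\end{equation}
\end{definition}
This is well defined, because the $w$ satisfying~\eqref{eq:induced} form a down-set closed under joins. Let $\G_{\Mon,\Omega}$ be the lattice of monotone maps $\Mon\to\Omega$, in the \emph{reverse} pointwise order. It has the grading
\[
((w,e)\cdot g)(e'')=w\wedge\textstyle\bigvee\{g(e')\mid ee'\le e''\}.
\]

\begin{lemma}\label{lem:lift}
\emph{(a)} The predicates induced by a grading form a strong graded lifting.

\emph{(b)} Let $\ddot T$ be a strong graded lifting and $\mathcal{R}$ a class of predicates. There are $\G_{\Mon,\Omega}$-valued observers whose induced lifting agrees with $\ddot T$ on $\mathcal{R}$. If the graded model is admissible and $\mathcal{R}$ consists of the predicates $P_{\dot A}$, they satisfy \emph{(R)}.
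\end{lemma}

We now translate a graded type $\dot A$ into an $\Omega$-valued term $p_{\dot A}(z)$ and a value type $\sigma_{\dot A}(z,w)$. The ghost variable $z$ ranges over skeletons and $w$ over $\Omega$. Write $z_1,z_2$ for the components of $z$, and in the second row read $\dot B$ with $x:=z_1$.
\[
\begin{array}{l|l|l}
\text{type}&p(z)&\sigma(z,w)\\\hline
\{x:b\mid\phi\}&\phi[z/x]&b(z)\\
(x:\dot A)\times\dot B&p_{\dot A}(z_1)\wedge p_{\dot B}(z_2)&\sigma_{\dot A}(z_1,w)\times\sigma_{\dot B}(z_2,w)\\
\dot A+\dot B&p_{\dot A}(\outl z)\text{ if }\isl z\text{, else }p_{\dot B}(\outr z)&\sigma_{\dot A}(\outl z,w)+_{\isl z}\sigma_{\dot B}(\outr z,w)
\end{array}
\]
For $(x:\dot A)\to T_\Eff\dot B$ we put $p=\top_\Omega$ and
\begin{align*}
\sigma(z,w)&=\forall x,w',g.\ \sigma_{\dot A}(x,w')\to\pot{(w\wedge w'\wedge p_{\dot A}(x),\Eff)\cdot g}\,Q_{\dot B}(g),\\
\text{where}\quad Q_{\dot B}(g)&=\exists z',w''.\ \sigma_{\dot B}(z',w'')\pot{(w''\wedge p_{\dot B}(z'),1)\cdot g}.
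\end{align*}
The \emph{translation} of a graded judgement, with $z_l$ replacing $x_l$ inside types, is
\[
\vec z,\vec w,g;\ (x_l:\sigma_{\dot A_l}(z_l,w_l))_l\ \vdash\ M:\pot{(\textstyle\bigwedge_l(w_l\wedge p_{\dot A_l}(z_l)),\Eff)\cdot g}\,Q_{\dot B}(g).
\]

\begin{lemma}\label{lem:translate}
A graded judgement holds for the induced lifting if and only if its translation is valid.
\end{lemma}
Both lemmas are proved in Appendix~\ref{app:semantics}.

\section{Completeness of the Dependent Effect System}\label{sec:complete}

Fix a judgement $\Theta_0;\Gamma_0\vdash M_0:\pot{E_0}\,Q_0$. Below, subterms are occurrences in $M_0$, and subexpressions are occurrences in $\Gamma_0$ or $Q_0$. Only finitely many simple types are involved.

\subsection{Codes and Characteristic Types}

For each simple type $A$ involved, we introduce a sort $K_A$ of \emph{value codes} and a sort $L_A$ of \emph{continuation codes}. We put $K_b=|b|$, $K_{A\times B}=K_A\times K_B$, and $K_{A+B}=K_A+K_B$. The remaining sorts are generated by these constructors:
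\begin{itemize}
\item $\clo_V(\epsilon)\in K_{A\to TB}$ for each subterm $V=\kw{rec}\,f\,x.M$ of type $A\to TB$;
\item $\frm_N(\epsilon,\kappa)\in L_A$ for each subterm $\letin{x}{M}{N}$ of type $TB$ with $x:A$, where $\kappa\in L_B$;
\item $\spec_\nu(\theta)\in K_{A\to TB}$ for each subexpression $\nu$ refining $A\to TB$;
\item $\spec_Q(\theta)\in L_A$ for each subexpression $Q$ that is a post over $A$;
\item a default element $\mathsf{top}$ in each $K_{A\to TB}$ and each $L_A$.
\end{itemize}
Here $\epsilon$ lists codes for the program variables in scope, and $\theta$ lists values for the ghost variables in scope.

Define the code $\val(V,\epsilon)$ by looking up variables in $\epsilon$, commuting with $()$, pairs, injections, and operations, and sending a function $V$ to $\clo_V(\epsilon)$. Each subexpression also has a code, which is a term in its ghost variables $\theta$:
\begin{gather*}
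\code{b(t)}=t,\qquad\code{\sigma\times\tau}=(\code\sigma,\code\tau),\qquad\code\nu=\spec_\nu(\theta),\qquad\code{Q}=\spec_Q(\theta),\\
\code{\sigma+_\phi\tau}=\kw{inl}\,\code\sigma\text{ if }\phi\text{, else }\kw{inr}\,\code\tau .
\end{gather*}

Consider unknown functions $\ap:K_{A\to TB}\times K_A\times L_B\to\G$ and $\ret:L_B\times K_B\to\G$, one for each choice of types. From them we define terms $\run(M,\epsilon,\kappa)$ by recursion on $M$, abbreviating $k=\val(V,\epsilon)$:
\begin{align*}
\run(\kw{return}\,V,\epsilon,\kappa)&=\ret(\kappa,k)\\
\run(\letin{x}{M}{N},\epsilon,\kappa)&=\run(M,\epsilon,\frm_N(\epsilon,\kappa))\\
\run(V\,W,\epsilon,\kappa)&=\ap(k,\val(W,\epsilon),\kappa)\\
\run(\kw{gef}(V),\epsilon,\kappa)&=\WP_{\kw{gef}}(k,\lambda r.\,\ret(\kappa,r))\\
\run(\match,\epsilon,\kappa)&=\run(M,(\epsilon,\pi_1k,\pi_2k),\kappa)\\
\run(\caseof,\epsilon,\kappa)&=\begin{cases}\run(M,(\epsilon,\outl k),\kappa)&\text{if }\isl k,\\\run(N,(\epsilon,\outr k),\kappa)&\text{otherwise.}\end{cases}
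\end{align*}
We also define formulas $k\Vdash\sigma$ and $\kappa\Vdash Q$. At a base type, $k\Vdash b(t)$ is $k=t$. Products are treated componentwise. The formula $k\Vdash\sigma+_\phi\tau$ is $\isl k\wedge\outl k\Vdash\sigma$ when $\phi$ holds, and $\neg\isl k\wedge\outr k\Vdash\tau$ otherwise. Finally,
\begin{align*}
k\Vdash\forall i.\,\sigma\to\pot{E}\,Q\quad&\text{is}\quad\forall i.\ \ap(k,\code\sigma,\code{Q})\le E,\\
\kappa\Vdash\exists j.\,\tau\pot{F}\quad&\text{is}\quad\forall j.\ \ret(\kappa,\code\tau)\le F.
\end{align*}

\begin{definition}\label{def:equations}
The pair $(\ap,\ret)$ is the least solution of
\begin{align}
\ap(\clo_V(\epsilon),a,\kappa)&=\run(M,(\epsilon,\clo_V(\epsilon),a),\kappa)&&V=\kw{rec}\,f\,x.M,\label{eq:clo}\\
\ret(\frm_N(\epsilon,\kappa),r)&=\run(N,(\epsilon,r),\kappa),\label{eq:frm}\\
\ap(\spec_\nu(\theta),a,\kappa)&=\textstyle\bigwedge_{i\,:\,a\Vdash\sigma\,\wedge\,\kappa\Vdash Q}E&&\nu=\forall i.\,\sigma\to\pot{E}\,Q,\label{eq:specfun}\\
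\ret(\spec_Q(\theta),r)&=\textstyle\bigwedge_{j\,:\,r\Vdash\tau}F&&Q=\exists j.\,\tau\pot{F},\label{eq:specpost}
\end{align}
together with $\ap(\mathsf{top},a,\kappa)=\ret(\mathsf{top},r)=\top$.
\end{definition}
This system is monotone. Increasing the unknowns increases $\run$. It also shrinks $\Vdash$, and so increases the two meets. Hence $\ap$ and $\ret$ belong to the assertion language.

\begin{definition}
The \emph{characteristic types} $S_A(k)$ and posts $R_A(\kappa)$ are
\begin{gather*}
S_b(k)=b(k),\qquad S_{A\times B}(k)=S_A(\pi_1k)\times S_B(\pi_2k),\\
S_{A+B}(k)=S_A(\outl k)+_{\isl k}S_B(\outr k),\\
S_{A\to TB}(k)=\forall a,\kappa.\ S_A(a)\to\pot{\ap(k,a,\kappa)}\,R_B(\kappa),\\
R_B(\kappa)=\exists r.\,S_B(r)\pot{\ret(\kappa,r)}.
\end{gather*}
\end{definition}
For ground $A$ we have $S_A(k)=A(k)$. We omit the subscripts from now on.

\begin{lemma}\label{lem:terms}
Let $V$ or $M$ be a subterm, and let $\epsilon$ and $\kappa$ be terms. Suppose $\Theta;\Gamma\vdash x:S(\epsilon_x)$ for each variable $x$ in its scope. Then
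\[
\Theta;\Gamma\vdash V:S(\val(V,\epsilon)),\qquad\text{respectively}\qquad\Theta;\Gamma\vdash M:\pot{\run(M,\epsilon,\kappa)}\,R(\kappa).
\]
\end{lemma}
\begin{proof}
By induction on the subterm. Variables are the hypothesis. For $()$, pairs, injections, and operations, apply the corresponding rule.

For $V=\kw{rec}\,f\,x.M$, let $k=\clo_V(\epsilon)$. Add fresh $a,\kappa'$ to $\Theta$ and $f:S(k)$, $x:S(a)$ to $\Gamma$. The induction hypothesis with $(\epsilon,k,a)$ gives $M:\pot{\run(M,(\epsilon,k,a),\kappa')}\,R(\kappa')$. By~\eqref{eq:clo} this potential is $\ap(k,a,\kappa')$, so the rule for $\kw{rec}$ gives $V:S(k)$.

For $\letin{x}{M}{N}$, let $\kappa'=\frm_N(\epsilon,\kappa)$. The induction hypothesis gives
\[
M:\pot{\run(M,\epsilon,\kappa')}\,\exists r.\,S(r)\pot{\ret(\kappa',r)}.
\]
After adding $r$ and $x:S(r)$, it also gives $N:\pot{\run(N,(\epsilon,r),\kappa)}\,R(\kappa)$. By~\eqref{eq:frm} this potential is $\ret(\kappa',r)$, so the $\kw{let}$ rule applies.

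For $\kw{return}\,V$, use the witness $r:=\val(V,\epsilon)$. For $V\,W$, instantiate the type of $V$ with $\val(W,\epsilon)$ and $\kappa$. For $\kw{gef}(V)$, use its rule with $F=\ret(\kappa,j)$. For $\kw{match}$ and $\kw{case}$, the type $S(k)$ of $V$ gives the new variables the types required by the induction hypothesis. In each branch of a $\kw{case}$, the assumption $\isl k$ or $\neg\isl k$ selects the matching clause of $\run$.\qed
\end{proof}

\begin{lemma}\label{lem:types}
For all subexpressions $\sigma$ and $Q$ and every ghost context $\Theta$ containing their variables:
\begin{enumerate}
\item[(a)] if $\Theta\vDash k=\code\sigma$, then $\Theta\vdash\sigma<:S(k)$;
\item[(b)] if $\Theta\vDash k\Vdash\sigma$, then $\Theta\vdash S(k)<:\sigma$;
\item[(c)] if $\Theta\vDash\kappa=\code{Q}$, then $\Theta\vdash R(\kappa)<:Q$;
\item[(d)] if $\Theta\vDash\kappa\Vdash Q$, then $\Theta\vdash Q<:R(\kappa)$.
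\end{enumerate}
\end{lemma}
\begin{proof}
By simultaneous induction on the subexpression. Base types and products are immediate. For $\sigma+_\phi\tau$, either hypothesis implies $\phi\Leftrightarrow\isl k$, and the induction hypothesis applies under $\phi$ and under $\neg\phi$.

Consider a function type $\forall i.\,\sigma\to\pot{E}\,Q$. For (a), take $\chi=(a\Vdash\sigma\wedge\kappa\Vdash Q)$. Under $\chi$, we have $S(a)<:\sigma$ by (b) and $Q<:R(\kappa)$ by (d). The remaining premise $\bigwedge_{i:\chi}E\le\ap(k,a,\kappa)$ follows from~\eqref{eq:specfun}.

For (b), take $\chi=(a=\code\sigma\wedge\kappa=\code{Q})$. Under $\chi$, we have $\sigma<:S(a)$ by (a) and $R(\kappa)<:Q$ by (c). The remaining premise says $\ap(k,\code\sigma,\code{Q})\le E$ for all $i$, which is the hypothesis.

Consider a post $\exists j.\,\tau\pot{F}$. For (c), take $\chi=(r\Vdash\tau)$. Then $S(r)<:\tau$ by (b), and $\bigwedge_{j:\chi}F\le\ret(\kappa,r)$ by~\eqref{eq:specpost}. For (d), take $\chi=(r=\code\tau)$. Then $\tau<:S(r)$ by (a), and $\ret(\kappa,\code\tau)\le F$ is the hypothesis.\qed
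\end{proof}

\subsection{Comparison with a Model}

Each subexpression is either \emph{assumed} or \emph{checked}. The types in $\Gamma_0$ and the post $Q_0$ are assumed. Components of products and sums inherit their status. The status flips on passing from a function type to its domain or its post, and from a post to its value type.

\begin{definition}\label{def:realize}
An exact model \emph{realizes} $\nu=\forall i.\,\sigma\to\pot{E}\,Q$ if for each $\theta$ there is a point $\hat\nu_\theta$ such that, for all $v$ and $h$,
\begin{equation}\label{eq:realfun}
\nm{\hat\nu_\theta(v)\obs h}=\textstyle\bigwedge\{E(\theta,i)\mid v\in\sem\sigma(\theta,i),\ h\in\sem{Q}(\theta,i)\}.
\end{equation}
It \emph{realizes} $Q=\exists j.\,\tau\pot{F}$ if for each $\theta$ there is a test $\hat Q_\theta$ such that, for all $v$,
\begin{equation}\label{eq:realpost}
\nm{\hat Q_\theta(v)}=\textstyle\bigwedge\{F(\theta,j)\mid v\in\sem\tau(\theta,j)\}.
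\end{equation}
It realizes a judgement if it realizes all assumed function types and posts.
\end{definition}
These equations imply $\hat\nu_\theta\in\sem\nu\theta$ and $\hat Q_\theta\in\sem{Q}\theta$.

\begin{lemma}\label{lem:compare}
If the fixed judgement is valid in an exact model that realizes it, then $\Theta_0\vDash\run(M_0,\code{\Gamma_0},\code{Q_0})\le E_0$.
\end{lemma}
\begin{proof}
Call a code \emph{good} if it does not contain $\mathsf{top}$ and contains $\spec$ only for assumed subexpressions. We decode good value codes to points and good continuation codes to tests. The decoding $d$ is the identity on base types, commutes with pairs and injections, and satisfies
\begin{align*}
d(\clo_V(\epsilon))&=\sem{V}(d\epsilon),&d(\spec_\nu(\theta))&=\hat\nu_\theta,\\
d(\frm_N(\epsilon,\kappa))&=\sem{N}(d\epsilon,-)\obs d\kappa,&d(\spec_Q(\theta))&=\hat Q_\theta .
\end{align*}
On good arguments put $\ap'(k,a,\kappa)=\nm{(dk)(da)\obs d\kappa}$ and $\ret'(\kappa,r)=\nm{(d\kappa)(dr)}$. On all other arguments put $\top$. Let $\run'$ and $\Vdash'$ be defined from this pair. We make three observations.

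First, for good $\epsilon$ and $\kappa$, induction on terms gives $d(\val(V,\epsilon))=\sem{V}(d\epsilon)$ and
\begin{equation}\label{eq:runsem}
\run'(M,\epsilon,\kappa)=\nm{\sem{M}(d\epsilon)\obs d\kappa}.
\end{equation}
The cases $\kw{return}$ and $\kw{let}$ use~\eqref{eq:laws}, and the case $\kw{gef}$ uses exactness.

Second, if $\sigma$ or $Q$ is assumed, then its code is good and decodes to an element of $\sem\sigma$ or $\sem{Q}$, respectively.

Third, if $\sigma$ is checked, $k$ is good, and $dk\in\sem\sigma$, then $k\Vdash'\sigma$. At a function type this holds because its domain and post are assumed, so the second observation applies to them. The other types follow by induction. In the same way, if $Q$ is checked, $\kappa$ is good, and $d\kappa\in\sem{Q}$, then $\kappa\Vdash'Q$.

We claim that, for $(\ap',\ret')$, each right-hand side in Definition~\ref{def:equations} is below the left-hand side. Only good arguments need attention. For~\eqref{eq:clo} and~\eqref{eq:frm} we have equality, by~\eqref{eq:runsem} and the fixed-point equation in (R). By the third observation, the meet in~\eqref{eq:specfun} ranges over at least the indices of the meet in~\eqref{eq:realfun}. It is therefore below $\ap'(\spec_\nu(\theta),a,\kappa)$. The same argument applies to~\eqref{eq:specpost} and~\eqref{eq:realpost}.

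By the Knaster--Tarski theorem, $(\ap,\ret)\le(\ap',\ret')$. So at any valuation satisfying $\Theta_0$,
\[
\run(M_0,\code{\Gamma_0},\code{Q_0})\le\nm{\sem{M_0}(d\code{\Gamma_0})\obs d\code{Q_0}}\le E_0,
\]
where the last step uses the second observation and validity.\qed
\end{proof}

The \emph{canonical model} is the category of posets and monotone maps with the continuation monad $TX=\G^{(\G^X)}$. Base types are discrete, $\sem{\kw{gef}}(a)(h)=\WP_{\kw{gef}}(a,h)$, and $\kw{rec}$ denotes the least fixed point in the complete lattice $\sem{A\to TB}$. Its observer is $\G$ with $\alpha(m)=m(\mathrm{id})$ and $\nm{g}=g$. Thus $m\obs h=m(h)$.

\begin{lemma}\label{lem:canonical}
The canonical model is an exact model and realizes every judgement.
\end{lemma}
\begin{proof}
Exactness holds by definition. An intersection as in (R) is down-closed and closed under all joins, so it consists of the elements below some $u$. If it is $\Psi$-invariant, then $\Psi(u)\le u$, and the least fixed point is below $u$.

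All sets $\sem\sigma\theta$ and $\sem{Q}\theta$ are down-closed. So the right-hand sides of~\eqref{eq:realfun} and~\eqref{eq:realpost} are monotone in $v$ and $h$, and they define $\hat\nu_\theta$ and $\hat Q_\theta$.\qed
\end{proof}

\subsection{The Completeness Theorem}

\begin{theorem}[completeness]\label{thm:complete}
For any judgement $\Theta_0;\Gamma_0\vdash M_0:\pot{E_0}\,Q_0$, the following are equivalent.
\begin{enumerate}
\item It is derivable.
\item It is valid in every model.
\item It is valid in the canonical model.
\item It is valid in some exact model that realizes it.
\item $\Theta_0\vDash\run(M_0,\code{\Gamma_0},\code{Q_0})\le E_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:sound} gives $1\Rightarrow2$, Lemma~\ref{lem:canonical} gives $2\Rightarrow3\Rightarrow4$, and Lemma~\ref{lem:compare} gives $4\Rightarrow5$. Assume 5. By Lemma~\ref{lem:types}(a), each variable $x:\sigma$ in $\Gamma_0$ has type $S(\code\sigma)$. Lemma~\ref{lem:terms} then gives
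\[
\Theta_0;\Gamma_0\vdash M_0:\pot{\run(M_0,\code{\Gamma_0},\code{Q_0})}\,R(\code{Q_0}).
\]
By Lemma~\ref{lem:types}(c), $R(\code{Q_0})<:Q_0$. Subsumption yields the judgement.\qed
\end{proof}

In particular, the term in condition 5 is the least derivable potential. The same proof covers value judgements $\Theta_0;\Gamma_0\vdash V:\sigma$. There $\sigma$ is checked, condition 5 becomes $\val(V,\code{\Gamma_0})\Vdash\sigma$, and the last step uses Lemma~\ref{lem:types}(b).

Condition 4 is easy to meet when no function type is assumed, that is, when $\Gamma_0$ is ground and all arrows in $Q_0$ have ground domains. Then only posts need to be realized. We use this in Section~\ref{sec:instances}.

We now return to graded models. Fix $\Omega$, $\Mon$, the meaning of the ground symbols, and the signatures, and take $\G=\G_{\Mon,\Omega}$. Define
\begin{equation}\label{eq:sigwp}
\WP_{\kw{gef}}(a,F)=\textstyle\bigwedge\bigl\{(P_{\dot A}(a),\Eff)\cdot g\bigm|F(v)\le(P_{\dot B}(v),1)\cdot g\text{ for all }v\bigr\}.
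\end{equation}
The meet is over all $g$ and all signatures $x:\dot A\vdash\kw{gef}(x):T_\Eff\dot B$, read with $x:=a$.

\begin{theorem}[converse for graded models]\label{thm:converse}
With these parameters, a recursion-free graded judgement holds in every graded model if and only if its translation is derivable. For graded judgements with recursion:
\begin{enumerate}
\item[(a)] if the translation is derivable, the judgement holds in every admissible graded model;
\item[(b)] if the judgement holds in the canonical model, its translation is derivable.
\end{enumerate}
Every judgement derivable in~\cite{KGSU} has a derivable translation.
\end{theorem}
\begin{proof}
Comparing~\eqref{eq:induced} with~\eqref{eq:sigwp} shows that the signatures hold for an induced lifting exactly when~\eqref{eq:gef} holds. So Lemma~\ref{lem:lift}(b), applied to the predicates $P_{\dot A}$, turns each graded model into a model with the same interpretation of graded types. Theorem~\ref{thm:sound} and Lemma~\ref{lem:translate} give the ``if'' direction and (a).

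Conversely, the canonical model is a graded model by Lemma~\ref{lem:lift}(a). Lemma~\ref{lem:translate} and Theorem~\ref{thm:complete} give the ``only if'' direction and (b).

For the last claim it suffices that the rules of~\cite{KGSU} be sound in the canonical model. Their soundness proof establishes this rule by rule, except for recursion. That rule follows from (R), because at a function type the set $\{f\mid w\le P_{\dot A}(f)\}$ is $\sem{\sigma_{\dot A}((),w)}$ by the proof of Lemma~\ref{lem:translate}.\qed
\end{proof}

The canonical model is not $\CPO$-enriched in general. Under a continuity hypothesis we can replace it by one that is, and can often eliminate the fixed points from assertions.

\begin{proposition}\label{prop:cont}
Let $\Omega=\{0,1\}$, and let $\G$ be any lattice with a grading. Suppose that the maps $g\mapsto(1,e)\cdot g$ and $F\mapsto\WP_{\kw{gef}}(a,F)$ preserve suprema of $\omega$-chains.
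\begin{enumerate}
\item[(a)] The continuation monad $\G^{(\G^X)}$ on $\CPO$ gives an exact model that realizes all translated judgements. Hence, under this hypothesis, the equivalence in Theorem~\ref{thm:converse} extends to recursion and admissible graded models.
\item[(b)] Suppose also that base types are countable, that $\G$ is $\mathbb{N}_\infty\cup\{\top\}$, $[0,1]$, or $[0,\infty]$ graded by (truncated) addition, and that all primitive symbols and transformers are arithmetical. Let the variables $g$ of the translation range over the rational or infinite points of $\G$. Then each valid translated judgement has a derivation whose terms and side conditions are all arithmetical.
\end{enumerate}
\end{proposition}
Here a potential is represented by the set of rational or infinite points below it. The proof is in Appendix~\ref{app:cont}.

\subsection{Limits of Completeness}

\begin{proposition}\label{prop:limits}
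\emph{(a)} No type system that is sound for all graded models derives every judgement that holds in the cost model of~\cite{KGSU}. One assumption of first-order function type suffices for a counterexample.

\emph{(b)} For the types of Section~\ref{sec:system}, validity in all models is $\Sigma^1_1$-hard, even when $\G=\{0<\top\}$ and all terms are primitive recursive. So some valid judgements have no arithmetical derivation.
\end{proposition}
\begin{proof}
(a) Consider
\[
f:\kw{unit}\to T_0\kw{int}\ \vdash\ \letin{x}{f()}{\letin{y}{f()}{\kw{return}\,(x-y)}}\ :\ T_0\{z:\kw{int}\mid z=0\}.
\]
It holds in the cost model, where $f$ is deterministic. The canonical model for the cost parameters of Section~\ref{sec:instances} is a graded model with the same signatures. It contains $f$ with $f()(h)=\bigvee_nh(n)$, which has the assumed type. On the test that is $0$ at $0$ and $\top$ elsewhere, the program has value $\top$. So the judgement fails there.

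(b) Let $\nu=\forall i.\,\kw{unit}(())\to\pot{0}\,\exists j.\,\kw{nat}(j)\pot{0\text{ if }j=i\text{, else }\top}$. In the canonical model its greatest element is given by $\hat\nu()(h)=\bigwedge_ih(i)$. For a primitive recursive tree $D$ of finite sequences of natural numbers, apply
\[
\kw{rec}\,\ell\,s.\ \kw{if}\ s\in D\ \kw{then}\ (\letin{n}{f()}{\ell(s^\frown n)})\ \kw{else}\ \kw{return}\,()
\]
to the empty sequence. By monotonicity, the judgement giving this program the type $\pot{0}\,\exists j.\,\kw{unit}(j)\pot\top$ under $f:\nu$ is valid exactly when its value at $f=\hat\nu$ and the constant test $\top$ is $0$.

That value is $u(\text{root})$, where $u$ is the least solution of $u(s)=\top$ for $s\notin D$ and $u(s)=\bigwedge_nu(s^\frown n)$ for $s\in D$. It is $0$ exactly when $D$ has an infinite branch, a $\Sigma^1_1$-complete property. On the other hand, the judgements with an arithmetical derivation are recursively enumerable in true arithmetic, so they form a $\Delta^1_1$ set~\cite{Rogers}.\qed
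\end{proof}

\section{Instances}\label{sec:instances}

\begin{figure}[tb]
\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l|lll}
Instance&Model&Potentials $\G$&Transformer\\\hline
Cost&$\CPO$, $X_\bot\times\mathbb{N}_\infty$&$\mathbb{N}_\infty\cup\{\top\}$&$\WP_{\kw{Tick}}(n,F)=n+F()$\\
Temporal safety&$\CPO$, $\mathbf{Wr}^\bot X$&$2^{\Sigma^*}\cup\{\top\}$&$\WP_{\kw{Emit}}(a,F)=\{a\}\cdot F()$\\
Union bound&$\QBS$, $\mathbf{D}(X_\bot)$&$[0,1]$&upper integral of $F$\\
Expectation&$\QBS$, $\mathbf{D}(X_\bot)$&$[0,\infty]$&upper integral of $F$
\end{tabular}
\caption{Exact models. In the first two rows, $\top$ is a new absorbing top element.}
\label{fig:instances}
\end{figure}

Figure~\ref{fig:instances} lists the monads used in~\cite[Sect.~6]{KGSU}, with discretely ordered base types. An element of $\mathbf{Wr}^\bot X$ is either a finite word with a result, or a finite or infinite word with $\bot$. The monad $\mathbf{D}$ is the probabilistic powerdomain on $\omega$-quasi-Borel spaces~\cite{Vakar}. For a sampling primitive such as $\kw{Bern}$ or $\kw{Lap}$, the transformer is the upper integral with respect to its distribution. It is monotone on all functions and is the ordinary integral on Borel ones.

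\subsection{Models}

In each case the observer is $\G$ itself, with $\nm{g}=g$ and the following algebra.
\begin{itemize}
\item For cost, $\alpha(g,n)=n+g$ and $\alpha(\bot,n)=n$.
\item For temporal safety, $\alpha(s,g)=\{s\}\cdot g$ and $\alpha(s,\bot)=\emptyset$.
\item For probability, $\alpha$ is the expected value, with divergence counted as $0$.
\end{itemize}
Equality in~\eqref{eq:gef} is immediate. Each map $f\mapsto f(v)\obs h$ is $\omega$-continuous and sends $\bot$ to the least potential, so (R) holds by Scott induction. Thus all four models are exact. In the first three rows $\G$ has a grading with $\Omega=\{0,1\}$, where $(1,e)\cdot g$ is addition, concatenation, or truncated addition, and $(0,e)\cdot g$ is the top element.

\begin{corollary}\label{cor:inst}
Let $x:A\vdash M:TB$ with $A$ and $B$ ground, where $M$ may use recursion and functions of any order. In the probabilistic instances, assume that each $F(i,-)$ is Borel. The judgement
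\[
i,\phi;\ x:A(i)\ \vdash\ M:\pot{E}\,\exists j.\,B(j)\pot{F}
\]
is derivable if and only if $\sem{M}(i)\obs F(i,-)\le E(i)$ for all $i$ satisfying $\phi$.
\end{corollary}
\begin{proof}
No function type is assumed, and the test $F(i,-)$ realizes the post. Since $m\obs h$ is monotone in $h$, the stated inequality is equivalent to validity. Apply Theorem~\ref{thm:complete}.\qed
\end{proof}

For a postcondition $\psi$ and a bound $E$ below the adjoined top, if there is one, suitable choices of $F$ make the inequality say the following.
\begin{itemize}
\item With $F=0$ on $\psi$ and $\top$ elsewhere: the cost is at most $E$, and any result satisfies $\psi$.
\item With $F=\{\varepsilon\}$ on $\psi$ and $\top$ elsewhere: a terminating run emits a word of $E$, and its result satisfies $\psi$.
\item With $F=0$ on $\psi$ and $1$ elsewhere: the probability of a result violating $\psi$ is at most $E$.
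\item With $F$ arbitrary: the expected value of $F$ is at most $E$.
\end{itemize}

\begin{remark}
For expectations we use numbers as potentials, whereas~\cite[Sect.~6.2]{KGSU} uses them as truth values and combines assumptions by $\max$. We do not adopt the signature for $\kw{Bern}$ stated there, because it appears to conflict with that choice. In a context with predicate $1/2$, it gives $\kw{Bern}(1/2)$ grade $0$ and branch predicates $1$ and $0$. Returning $1$ in the first branch and $1/2$ in the second then has type $T_0\{y:\kw{real}\mid|y|\}$. This would bound the expectation $3/4$ by $1/2$.
\end{remark}

\subsection{Example Program}

Let $M_0=\kw{return}\,1$ and
\[
M_{n+1}=\letin{x}{\kw{Bern}(1/2)}{\kw{if}\ x\ \kw{then}\ M_n\ \kw{else}\ \kw{return}\,0}.
\]
The program $M_n$ violates the postcondition $y=0$ with probability $2^{-n}$, and Corollary~\ref{cor:inst} shows that our system derives this bound.

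\begin{proposition}\label{prop:gap}
Give $\kw{Bern}$ any signatures that hold in the union bound model. If $n\ge1$ and the system of~\cite{KGSU} derives $\vdash M_n:T_e\{y:\kw{int}\mid y=0\}$, then $e\ge1/2$.
\end{proposition}
\begin{proof}
Take the canonical model for $\G=[0,1]$ and the transformer
\[
\WP_{\kw{Bern}}(p,F)=\min_{P\subseteq|\kw{bool}|}\ \min\Bigl\{1,\ \Pr[\kw{Bern}(p)\notin P]+\max_{v\in P}F(v)\Bigr\},
\]
where the empty maximum is $0$. A signature that holds in the union bound model has a grade at least $\Pr[\kw{Bern}(p)\notin P]$, where $P$ is its postcondition. So it holds for the induced lifting, and we have a graded model.

Let $h$ be the indicator of $y\ne0$ and $u_n=\sem{M_n}(h)$. Then $u_0=1$ and $u_{n+1}=\min\{u_n,1/2\}$, so $u_n=1/2$ for $n\ge1$. The soundness theorem of~\cite{KGSU} and~\eqref{eq:induced} with $g=0$ give $u_n\le e$.\qed
\end{proof}

\section{Conclusions and Future Work}

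Result-dependent potentials and first-order ghost variables remove the restriction on sequencing in~\cite{KGSU} and turn soundness into an equivalence at all types. The completeness is relative, and we make no claim about automation.

Two questions stay open. With recursion, we have proved the converse for the narrower class of $\CPO$-enriched graded models only under the hypothesis of Proposition~\ref{prop:cont}; in general we use all models satisfying (R). Also, by Proposition~\ref{prop:limits}, completeness for one instance under higher-order assumptions needs rules specific to that instance, such as a rule expressing determinism. It would be interesting to find such rules.

\appendix

\section{Proofs for Section~\ref{sec:semantics}}\label{app:semantics}

\subsubsection{Proof of Theorem~\ref{thm:sound}.}
The interpretation of types commutes with substitution of terms for ghost variables. Fix a valuation satisfying the ghost context. We first show that $\sigma<:\tau$ implies $\sem\sigma\subseteq\sem\tau$, and that $Q<:Q'$ implies $\sem{Q'}\subseteq\sem{Q}$. Base types, products, and sums are immediate.

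For posts, let $h\in\sem{Q'}$ and $v\in\sem\tau(j)$. For each $j'$ satisfying $\chi$ we have $v\in\sem{\tau'}(j')$, so $\nm{h(v)}\le F'(j')$. Taking the meet gives $\nm{h(v)}\le F(j)$.

For functions, let $f$ have the left-hand type, and let $v\in\sem{\sigma'}(i')$ and $h\in\sem{Q'}(i')$. For each $i$ satisfying $\chi$ we have $v\in\sem\sigma(i)$ and $h\in\sem{Q}(i)$, so $\nm{f(v)\obs h}\le E(i)$. Taking the meet gives the bound $E'(i')$.

We turn to the typing rules and fix $\gamma\in\sem\Gamma$.
\begin{itemize}
\item The rule for $\kw{return}$ follows from the first law in~\eqref{eq:laws}.
\item For $\kw{let}$, take $h\in\sem{Q}$ and put $h'=\sem{N}(\gamma,-)\obs h$. The second premise says that $\nm{h'(v)}\le F(j)$ whenever $v\in\sem\tau(j)$. So $h'\in\sem{\exists j.\,\tau\pot{F}}$, and the first premise gives $\nm{\sem{M}(\gamma)\obs h'}\le E$. Conclude by the second law in~\eqref{eq:laws}.
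\item For $\kw{gef}$, a test in the post satisfies $\nm{h(j)}\le F(j)$ for all $j$. Apply~\eqref{eq:gef} and monotonicity of the transformer.
\item For $\kw{rec}$, the set $\sem{\forall i.\,\sigma\to\rho}$ is an intersection as in (R), and the premise says that it is $\Psi$-invariant.
\item The remaining rules, including that for $\lambda$, are direct from the definitions. The rule for $\kw{case}$ uses $|X+Y|=|X|+|Y|$.\qed
\end{itemize}

\subsubsection{Proof of Lemma~\ref{lem:lift}.}
(a) Law (L1) is monotonicity of the action in $e$, and (L2) follows from~\eqref{eq:laws}. For (L3), let $\nm{h(u)}\le(P'(u),1)\cdot g$ for all $u$, and put $g'=(w,e')\cdot g$. The hypothesis of (L3) gives
\[
\nm{(k\obs h)(v)}\le(w\wedge P(v),e')\cdot g=(P(v),1)\cdot g'.
\]
With $w_1=\ddot T_eP(m)$, it follows that
\[
\nm{(m\bind k)\obs h}\le(w_1,e)\cdot g'=(w\wedge w_1,ee')\cdot g .
\]

(b) For each $P':|Y|\to\Omega$ in $\mathcal{R}$, take the free algebra $TY$ with $\nm{t}(e')=\ddot T_{e'}P'(t)$. Then $m\obs h=m\bind h$. Recall that $\G_{\Mon,\Omega}$ has the reverse order.

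Suppose $w\le\ddot T_eP(m)$. The premise of~\eqref{eq:induced} says that $g(e')\wedge P(v)\le\ddot T_{e'}P'(h(v))$ for all $e'$ and $v$. By (L3) and (L1), $w\wedge g(e')\le\ddot T_{e''}P'(m\bind h)$ whenever $ee'\le e''$. By distributivity this is the conclusion of~\eqref{eq:induced}.

Conversely, suppose that $P\in\mathcal{R}$ and that~\eqref{eq:induced} holds for all $g$ and $h$. Take $P'=P$ and $h=\eta$. Let $g(e')$ be $\top_\Omega$ if $1\le e'$ and $\bot_\Omega$ otherwise. The premise holds by (L2) and (L1), and the conclusion, evaluated at $e$, is $w\le\ddot T_eP(m)$.

In an admissible model, the set $\{f\mid\nm{f(v)\obs h}\le g\}$ is the intersection over $e'$ of the sets $\{f\mid g(e')\le\ddot T_{e'}P'(f(v)\bind h)\}$. The map $f\mapsto f(v)\bind h$ is strict and $\omega$-continuous. So these sets contain $\bot$ and are closed under suprema of $\omega$-chains, and (R) follows by Scott induction.\qed

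\subsubsection{Proof of Lemma~\ref{lem:translate}.}
By induction on $\dot A$ we construct a predicate $q_{\dot A}$ such that
\[
v\in\sem{\sigma_{\dot A}(z,w)}\iff z=v^\circ\text{ and }w\le q_{\dot A}(v),\qquad P_{\dot A}(v)=p_{\dot A}(v^\circ)\wedge q_{\dot A}(v).
\]
Take $q=\top_\Omega$ at base types, the meet at pairs, and the case distinction at sums.

Consider $(x:\dot A)\to T_\Eff\dot B$. The action is antitone in its $\Omega$-argument, so only the largest permitted values of $w'$ and $w''$ matter. By the induction hypothesis, $h\in\sem{Q_{\dot B}(g)}$ exactly when $\nm{h(u)}\le(P_{\dot B}(u),1)\cdot g$ for all $u$. Likewise, $f\in\sem{\sigma(z,w)}$ exactly when
\[
\nm{f(v)\obs h}\le(w\wedge P_{\dot A}(v),\Eff)\cdot g
\]
for all $v$, all $g$, and all such $h$. By~\eqref{eq:induced}, this means $w\wedge P_{\dot A}(v)\le\ddot T_\Eff P_{\dot B}(f(v))$ for all $v$. That is the condition $w\le P(f)$ for the predicate $P$ of the function type, so we take $q=P$.

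The same calculation, with the context in place of $\dot A$ and $w=\top_\Omega$, proves the lemma.\qed

\section{Proof of Proposition~\ref{prop:cont}}\label{app:cont}

(a) Define the model as we defined the canonical one, with $\omega$-continuous maps in place of monotone ones. Generic effects are morphisms by hypothesis, and (R) holds by Scott induction. The sets $\sem\sigma\theta$ and $\ddot T_eP$ are down-closed and closed under suprema of $\omega$-chains, and the latter contain $\bot$. Skeletons are constant along chains, so the sets $P_{\dot A}$ have the same closure properties.

For the post $Q_{\dot B}(g)$, the right-hand side of~\eqref{eq:realpost} is $g$ if $v\in P_{\dot B}$ and $\top$ otherwise. For the translation of $(x:\dot A)\to T_\Eff\dot B$, the right-hand side of~\eqref{eq:realfun} is $\top$ unless $w=1$ and $v\in P_{\dot A}$. In that case it is
\[
(1,\Eff)\cdot\textstyle\bigvee_{u\in P_{\dot B}}h(u)\qquad\text{with }x:=v^\circ .
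\]
Both expressions are $\omega$-continuous, so they define the required realizers. With the transformers~\eqref{eq:sigwp}, this model is an admissible graded model. Condition 4 of Theorem~\ref{thm:complete} and Theorem~\ref{thm:converse}(a) now give the equivalence.

(b) Let $\G_0$ be the set of rational or infinite points. Restricting $g$ to $\G_0$ does not change the meaning of the translation, since $e+g$ is the meet of the $e+g'$ with $g\le g'\in\G_0$. All ghost sorts in the derivation of Theorem~\ref{thm:complete} are now countable. It suffices to show that $\ap$ and $\ret$ are arithmetical, since the other terms are first-order definable from them and the transformers.

Let $\Phi$ be the operator of Definition~\ref{def:equations}. We claim that it is $\omega$-continuous. This is clear for~\eqref{eq:clo} and~\eqref{eq:frm}. The relation $k\Vdash\sigma_{\dot A}(z,1)$ forces $z$ to be the skeleton $k^\circ$ of $k$. Abbreviate $p_{\dot A}(k^\circ)\wedge k\Vdash\sigma_{\dot A}(k^\circ,1)$ by $k\Vdash\dot A$. This is a conjunction of fixed conditions and upper bounds on the unknowns, so it is down-closed and preserved by suprema.

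As in (a), the right-hand side of~\eqref{eq:specpost} is $g$ if $r\Vdash\dot B$ and $\top$ otherwise. That of~\eqref{eq:specfun} is $\top$ unless $w=1$ and $a\Vdash\dot A$, in which case it is
\[
(1,\Eff)\cdot\textstyle\bigvee\{\ret(\kappa,\code{\sigma_{\dot B}(z',1)})\mid p_{\dot B}(z')\}\qquad\text{with }x:=a^\circ .
\]
This proves the claim.

Let $u$ range over the $\G_0$-valued assignments to the unknowns that are $0$ at all but finitely many arguments. Let $U$ consist of the last elements of the finite sequences $0=u_0,u_1,\dots,u_n$ with $u_{l+1}\le\Phi(u_l)$. The set $U$ is arithmetical, because the relation $u'\le\Phi(u)$ is. Every element of $U$ is below the least fixed point of $\Phi$.

The set $U$ is directed: pad two sequences with initial zeros and take their pointwise join. It is also countable, so $\Phi(\bigvee U)=\bigvee_{u\in U}\Phi(u)$. For $u\in U$, the assignment $\Phi(u)$ is the join of the finitely supported $u'\le\Phi(u)$, and all of these lie in $U$. Hence $\Phi(\bigvee U)\le\bigvee U$. So the least fixed point is $\bigvee U$, which is arithmetical.\qed

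\end{document}
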